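\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\OO}{\mathbb O}
\newcommand{\s}{\mathcal S}
\newcommand{\g}{\mathfrak g}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\ep}{\varepsilon}
\newcommand{\de}{\delta}
\newcommand{\De}{\Delta}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\tr}{\operatorname{tr}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rem}{Remark}[section]
\title{Spectra and eigentensors of the Lichnerowicz Laplacian on the compact symmetric spaces of rank one}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

{\bf Abstract.} We determine the eigenvalues, their multiplicities and the eigentensors of the Lichnerowicz Laplacian on symmetric tensor fields of every degree on the quaternionic projective spaces and on the Cayley plane. With Boucetta's results for spheres and complex projective spaces, this covers all simply connected compact symmetric spaces of rank one. The multiplicities come from a product formula, and the eigenspaces are generated by monomials in at most ten explicit tensors. We also treat transverse trace-free tensors and, on the Cayley plane, tensors of arbitrary symmetry. As an application, we prove that the algebra of Killing tensors of the Cayley plane is generated in degrees one and two.

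\section{Introduction}

Let $(M,g)$ be a compact Riemannian manifold with Levi-Civita connection $\nabla$. The Lichnerowicz Laplacian is the self-adjoint elliptic operator $\De_M=\nabla^*\nabla+R$ on covariant tensor fields, where $R$ is the Weitzenb\"ock curvature term; see [3, Section 1] for its formula. On forms it is the Hodge Laplacian. All tensors below have complex coefficients.

We write $\s^pM$ for the space of symmetric $p$-tensor fields and $\s^p_0M$ for the trace-free ones. We regard an element of $\s^pM$ as a function on $TM$ which is a homogeneous polynomial of degree $p$ on each fibre. Up to normalizing constants, the symmetric product is then the product of functions, the metric is the function $h(Y)=g(Y,Y)$, and the symmetrized covariant derivative $\de^*$ is the derivative along the geodesic flow. We have
\[\s^pM=\s^p_0M\oplus h\,\s^{p-2}M .\]
A symmetric tensor $T$ is a \emph{Killing tensor} if $\de^*T=0$. It is a \emph{TT-tensor} if its trace and its divergence vanish.

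For the simply connected compact symmetric spaces of rank one, the following is known.
\begin{enumerate}
\item The spectrum on forms is given in [13] for $S^n$ and $P^n(\C)$, in [25] for $P^n(\HH)$, and in [18] for the Cayley plane $P^2(\OO)$.
\item On symmetric tensors of all degrees, Boucetta found the eigenvalues, the multiplicities and the eigentensors for $S^n$ [3] and for $P^n(\C)$ [4]. For the sphere see also [21].
\item On $P^n(\HH)$ and $P^2(\OO)$, the low eigenvalues on symmetric $2$-tensors were studied in connection with stability [16], [22].
\item On $G/K$, the multiplicities reduce to the branching from $G$ to $K$. The rule for $P^n(\HH)$ is due to Lepowsky [17]. For $F_4\supset Spin(9)$ there are partial rules in [1], [17], [18]. Gornitskii [9] described the general case by a semigroup with $20$ generators and $28$ relations, checked by computer. Polyhedral models for symmetric branching problems are developed by Fei [7].
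\item Killing tensors are polynomials in Killing $1$-forms on $S^n$ and $P^n(\C)$ [23]. Matveev and Nikolayevsky [19] showed that this fails on $P^n(\HH)$, $n\geq3$, and on $P^2(\OO)$. The quadratic Killing tensors of these spaces are determined in [20]; see also [6]. Dearricott and Nikolayevsky [5] proved that on $P^n(\HH)$ the whole algebra is generated in degrees one and two. The remaining symmetric spaces are the subject of [2, Problem 59].
\end{enumerate}

Our main result, Theorem 4.1, extends the theorem of [3] to the two remaining cases, $P^n(\HH)$ and $P^2(\OO)$. The answer has the same form in both. The irreducible representations of the isometry group that occur are indexed by integers $k,l,i,j,r\geq0$. The multiplicity of such a representation in $\s_0^pM$ is the coefficient of $q^p$ in
\[q^{\,l+i+3j+2r}\,\frac{(1-q^{k+1})(1-q^{l+1})(1-q^{k+l+2})}{(1-q)^2(1-q^2)} .\]
The highest weight eigentensors have a basis of explicit monomials, and the spectrum on TT-tensors follows. Theorem 5.1 uses this basis to determine the Killing tensors of all degrees on $P^2(\OO)$, which settles the last rank one case of [2, Problem 59]. To our knowledge, Theorems 4.1 and 5.1 are new. We do not treat higher rank.

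The method rests on the fact that a product of highest weight tensors is again an eigentensor (Section 2). We write down a few such tensors, show that suitable monomials in them are independent, and prove completeness by counting (Section 4). On the Cayley plane the count needs a branching rule. In Section 3 we prove one by hand, for all highest weights, and it gives the spectrum on tensors of any symmetry type. In view of [9] and [7], we claim no priority for the existence of a positive rule. The use of leading monomials in that section is in the spirit of [9].

\section{A relation between $\De_M$ and the Casimir operator}

From now on $M=G/K$ is one of the spaces
\[P^n(\HH)=Sp(n+1)/(Sp(n)\times Sp(1))\quad(n\geq2),\qquad P^2(\OO)=F_4/Spin(9),\]
with sectional curvature ranging over $[1,4]$. Let $V_\la$ and $W_\mu$ be the irreducible modules of $G$ and $K$ with highest weights $\la$ and $\mu$. Let $\mult(\la,\mu)$ be the multiplicity of $W_\mu$ in $V_\la$.

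The dominant weights of $Sp(n+1)$ are the partitions $\la_1\geq\dots\geq\la_{n+1}\geq0$. The roots of $F_4$ in $\mathbb R^4$ are the usual roots of $Spin(9)$ together with the sixteen vectors $\frac12(\pm1,\pm1,\pm1,\pm1)$. We choose the simple roots
\[\alpha_1=(0,1,-1,0),\quad\alpha_2=(1,-1,0,0),\quad\alpha_3=\tfrac12(-1,1,1,-1),\quad\alpha_4=(0,0,0,1).\]
The fundamental weights are then
\[\om_1=(1,1,0,0),\quad\om_2=(2,1,1,0),\quad\om_3=(1,1,1,0),\quad\om_4=\tfrac12(1,1,1,1),\]
and their sum is $\rho=\frac12(9,7,5,1)$. A weight $\mu$ is $K$-dominant if $\mu_1\geq\mu_2\geq\mu_3\geq\mu_4\geq0$. Put
\begin{equation}
\Lambda(\la)=\begin{cases}2\sum_{i}\la_i(\la_i+2n+4-2i)&\text{on }P^n(\HH),\\ 4\langle\la,\la+2\rho\rangle&\text{on }P^2(\OO).\end{cases}
\end{equation}
The following theorem is standard.

\begin{thm}
Let $\mathcal E$ be a parallel subbundle of $\otimes^pT^*M$, with fibre $\mathcal E_o=\bigoplus n_\mu W_\mu$. Then $V_\la$ occurs $\sum n_\mu\mult(\la,\mu)$ times in the space of sections of $\mathcal E$. Its isotypic component is spanned by the sections
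\begin{equation}
\gamma K\longmapsto[\gamma,A(\gamma^{-1}v)],\qquad v\in V_\la,\quad A\in\operatorname{Hom}_K(V_\la,\mathcal E_o),
\end{equation}
and $\De_M$ acts on it by $\Lambda(\la)$. These components span a dense subspace.
\end{thm}

{\bf Proof.} On a symmetric space, $\De_M$ is the Casimir operator of $G$ [16], [22]. So it acts on $V_\la$ by a fixed multiple of $\langle\la,\la+2\rho\rangle$. The multiple is determined by the first eigenvalue on functions, which is $8(n+1)$ at $\la=(1,1)$ and $48$ at $\la=\om_4$. The rest is the Peter--Weyl theorem and Frobenius reciprocity. Q.E.D.\medskip

We call a tensor field \emph{primitive of weight $\la$} if it is zero or a highest weight vector of weight $\la$. Such a field is an eigentensor for $\Lambda(\la)$, and the $V_\la$-component is spanned by the $G$-translates of the primitive fields. A product of primitive symmetric tensors is primitive, and the weights add.

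\section{Eigenvalues and eigentensors of $\De_M$ acting on all tensor fields of $P^2(\OO)$}

We work with polynomials in eight variables. Each variable is given a weight, which is a positive root of $F_4$ not belonging to $K$:
\[\begin{array}{ll}
t_1,t_2:\ \frac12(1,1,1,\mp1),\qquad&x_1,x_2:\ \frac12(-1,1,1,\mp1),\\[3pt]
y_1,y_2:\ \frac12(1,-1,1,\mp1),&z_1,z_2:\ \frac12(1,1,-1,\mp1).
\end{array}\]
The minus sign in the last entry belongs to the index $1$. Write $[xy]=x_1y_2-x_2y_1$, and similarly for the other pairs. Put
\[\begin{array}{ll}
D_1=y_1\partial_{z_1}+y_2\partial_{z_2},\qquad&D_2=x_1\partial_{y_1}+x_2\partial_{y_2},\\[3pt]
D_3=\partial_{x_1}+[yz]\,\partial_{t_1},&D_4=t_1\partial_{t_2}+x_1\partial_{x_2}+y_1\partial_{y_2}+z_1\partial_{z_2}.
\end{array}\]

\begin{lem}
Let $\la=\sum\kappa_i\om_i$ be dominant. The space of $K$-highest weight vectors of weight $\mu$ in $V_\la$ is isomorphic to the space of polynomials $f$ of weight $\la-\mu$ with $D_i^{\kappa_i+1}f=0$ for $1\leq i\leq4$.
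\end{lem}

{\bf Proof.} Let $U\subset G_\C$ be the unipotent group of the positive roots, and let $\zeta_1,\dots,\zeta_4$ be simple root vectors. To $v\in V_\la$ attach the function on $U$ whose value at $u$ is the coefficient of the highest weight vector in $uv$. This identifies $V_\la$ with the polynomial functions on $U$ killed, for every $i$, by the $(\kappa_i+1)$-th power of the infinitesimal left translation by $\zeta_i$. This is Zhelobenko's indicator system [27]; it is dual to the presentation of $V_\la^*$ in [12, \S21.4]. The $K$-highest weight vectors correspond to the functions on $U/U_K$, where $U_K=U\cap K_\C$. It remains to compute the left translations on $U/U_K$.

Grade $\g=\mathfrak f_4^\C$ by the coefficient of $\alpha_3$, which for a root $\alpha$ equals $2\langle\alpha,\om_3\rangle$. The degrees run from $-4$ to $4$. The involution $\theta=(-1)^{\deg}$ fixes exactly $\mathfrak k^\C$. Under $[\g_0,\g_0]=\mathfrak{sl}_3\oplus\mathfrak{sl}_2$ we have $\g_1=\C^3\otimes\C^2$, with coordinates $x_a,y_a,z_a$, and $\g_3=\C^2$, with coordinates $t_a$.

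The equation $u\,\theta(u)^{-1}=\exp2P$ identifies $U/U_K$ with the space of all $P=P_1+P_3\in\g_1\oplus\g_3$. The vectors $\zeta_1,\zeta_2,\zeta_4\in\g_0$ act on $P$ by the adjoint action, which gives $D_1,D_2,D_4$.

For $\zeta\in\g_1$, left translation by $\exp\tau\zeta$ replaces $\exp2P$ by $\exp\tau\zeta\,\exp2P\,\exp\tau\zeta$. The derivative of $P$ at $\tau=0$ is therefore
\[(\operatorname{ad}P)\coth(\operatorname{ad}P)\,\zeta=\zeta+\tfrac13[P_1,[P_1,\zeta]].\]
The last term defines an $\mathfrak{sl}_3\oplus\mathfrak{sl}_2$-map $S^2\g_1\otimes\g_1\to\g_3$. This map is not zero. Otherwise $[\,\cdot,[\,\cdot,\cdot\,]]$ would be alternating on $\g_1$, hence zero by the Jacobi identity, whereas $[\g_1,[\g_1,\g_1]]=\g_3$.

Since $S^2\g_1=(S^2\C^3\otimes S^2\C^2)\oplus\Lambda^2\C^3$, such a map is unique up to a factor. Its $t_a$-component is proportional to $x_a(\zeta)[yz]+y_a(\zeta)[zx]+z_a(\zeta)[xy]$. For $\zeta=\zeta_3$ the only nonzero coordinate is $x_1$. After rescaling $t$, we obtain $D_3$. Q.E.D.\medskip

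Let $m$ be a monomial, and denote its exponents by $\bar t_1,\bar t_2,\dots,\bar z_2$. Put
\[\sigma_1=\bar t_2,\quad\sigma_2=\sigma_1+\bar x_2-\bar t_1,\quad\sigma_3=\sigma_2+\bar y_2-\bar x_1,\quad\sigma_4=\sigma_3+\bar z_2-\bar y_1,\]
and
\begin{equation}\begin{array}{ll}
\ep_1(m)=\bar z_1+\max(0,\bar z_2-\bar y_1),&\ep_2(m)=\bar y_1+\max(0,\bar y_2-\bar x_1),\\[3pt]
\ep_3(m)=\bar t_1+\bar x_1-\min(\bar x_1,\bar y_1,\bar z_2),\quad&\ep_4(m)=\max(\sigma_1,\sigma_2,\sigma_3,\sigma_4).
\end{array}\end{equation}
We also write $\ep(m)=\sum\ep_i(m)\om_i$.

\begin{lem}
In each weight space, the dimension of $\ker D_i^{\kappa+1}$ is the number of monomials $m$ with $\ep_i(m)\leq\kappa$.
\end{lem}

{\bf Proof.} The polynomials of given degrees in the four pairs $t,x,y,z$ form a tensor product of irreducible $\mathfrak{sl}_2$-modules, with raising operator $D_4$. We use the Clebsch--Gordan rule in its crystal form [15]. It arranges the monomials in strings, one for each irreducible summand. The distance from the top of the string is given by $\ep(b\otimes b')=\max(\ep(b),\ep(b')-\operatorname{wt}b)$, and this yields $\ep_4$. The assertion for $i=4$ follows. For $i=1$ use the pairs $(y_1,z_1),(y_2,z_2)$, and for $i=2$ the pairs $(x_1,y_1),(x_2,y_2)$.

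For $i=3$, replace the coordinate $t_1$ by $t_1-x_1[yz]$, which has the same weight. Then $D_3$ becomes $\partial_{x_1}$, so the dimension is the number of monomials with $\bar x_1\leq\kappa$. Every monomial has a unique expression $t_1^a(x_1y_1z_2)^bm_0$, where neither $t_1$ nor $x_1y_1z_2$ divides $m_0$. Exchanging $a$ and $b$ preserves the weight and exchanges $\bar x_1$ and $\ep_3$. Q.E.D.\medskip

Order the monomials by total degree, and then lexicographically with
\[t_1>t_2>x_1>x_2>y_1>y_2>z_1>z_2.\]
In Table I, $f^+$ is the leading monomial of $f$, and $\mu(f)$ is $\ep(f^+)$ minus the weight of $f$.

\begin{center}{\bf Table I}\\[4pt]{\small
\begin{tabular}{|c|l|l|l|l||l|l|l|}\hline
Line&$f$&$f^+$&$\ep(f^+)$&$\mu(f)$&$f$&$\ep(f)$&$\mu(f)$\\\hline
1&$w_1$&$x_1y_1y_2z_2$&$\om_2$&$(1,1,0,0)$&$t_1$&$\om_3$&$\frac12(1,1,1,1)$\\
2&$w_2$&$x_1y_1z_2^2$&$\om_1+\om_2$&$(2,1,1,0)$&$t_2$&$\om_4$&$0$\\
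3&$w_3$&$x_1y_1z_2$&$\om_2$&$\frac12(3,1,1,1)$&$x_1$&$\om_3$&$\frac12(3,1,1,1)$\\
4&$[yz]$&$y_1z_2$&$\om_2$&$(1,1,1,0)$&$x_2$&$\om_4$&$(1,0,0,0)$\\
5&$[xy]$&$x_1y_2$&$\om_3$&$(1,1,0,0)$&$y_1$&$\om_2$&$\frac12(3,3,1,1)$\\
6&$[tx]$&$t_1x_2$&$\om_3$&$(1,0,0,0)$&$y_2$&$\om_2+\om_4$&$(2,2,1,0)$\\
7&$[xz]$&$x_1z_2$&$\om_1+\om_3$&$(2,1,1,0)$&$z_1$&$\om_1$&$\frac12(1,1,1,1)$\\
8&$[ty]$&$t_1y_2$&$\om_2+\om_3$&$(2,2,1,0)$&$z_2$&$\om_1+\om_4$&$(1,1,1,0)$\\
9&$[tz]$&$t_1z_2$&$\om_1+\om_3$&$(1,1,1,0)$&&&\\\hline
\end{tabular}}\end{center}
Here
\[w_1=[xy][yz]-[ty],\qquad w_2=[xz][yz]-[tz],\qquad w_3=x_1[yz]-t_1.\]

We define a polynomial $P_m$ recursively. Take the first line of the left half of Table I such that $f^+$ divides $m$, skipping line 2 unless $\bar z_2\geq\bar x_1+\bar y_1$. Put $P_m=fP_{m/f^+}$. If there is no such line, put $P_m=m$. Thus $P_m$ is a product of entries of the table, and its leading monomial is $m$.

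\begin{lem}
The weight $\ep(m)$ is the sum of the $\ep(f^+)$ over the factors $f$ of $P_m$. Moreover $D_i^{\ep_i(m)+1}P_m=0$ for all $i$.
\end{lem}

{\bf Proof.} We compare $m$ with $m/f^+$, using that the earlier lines do not apply to $m$.

\emph{Line 1.} Here $\ep_2$ drops by one, while $\ep_1,\ep_3$ and all the $\sigma_j$ are unchanged.

\emph{Lines 2 and 3.} Here $\bar y_2=0$. So $\ep_2=\bar y_1$ drops by one, and $\sigma_3\leq\sigma_2$ for both monomials. In line 2, the numbers $\ep_1=\bar z_1+\bar z_2-\bar y_1$ and $\min(\bar x_1,\bar y_1,\bar z_2)$ drop by one, while $\ep_3,\sigma_1,\sigma_2,\sigma_4$ are unchanged. In line 3, the numbers $\ep_1,\ep_3,\sigma_1,\sigma_2$ are unchanged, and $\sigma_4\leq\sigma_2$ for both monomials because $\bar z_2<\bar x_1+\bar y_1$.

In the remaining lines $x_1y_1z_2$ does not divide $m$, so $\ep_3=\bar t_1+\bar x_1$.

\emph{Line 4.} Here $\bar x_1=0$, and $\ep_2$ drops by one. The numbers $\ep_1,\ep_3,\sigma_j$ are unchanged.

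\emph{Lines 5 and 6.} Here $\ep_3$ drops by one. The numbers $\ep_1,\ep_2,\sigma_j$ are unchanged.

\emph{Line 7.} Here $\bar y_1=\bar y_2=0$, and $\ep_1,\ep_3$ drop by one. Among the $\sigma_j$ only $\sigma_3$ changes, and it stays at most $\sigma_2$.

\emph{Line 8.} Here $\bar x_1=\bar x_2=0$, and $\ep_2,\ep_3$ drop by one. Among the $\sigma_j$ only $\sigma_2$ changes, and it stays at most $\sigma_1$.

\emph{Line 9.} Here $\bar x_1=\bar x_2=\bar y_1=\bar y_2=0$, and $\ep_1,\ep_3$ drop by one. Only $\sigma_2=\sigma_3$ change, and they stay at most $\sigma_1$.

In every case $\ep(m)=\ep(f^+)+\ep(m/f^+)$. If no line applies, then
\[\ep_1=\bar z_1+\bar z_2,\quad\ep_2=\bar y_1+\bar y_2,\quad\ep_3=\bar t_1+\bar x_1,\quad\ep_4=\bar t_2+\bar x_2+\bar y_2+\bar z_2,\]
so $\ep(m)$ is the sum of the values of $\ep$ on the variables of $m$. This proves the first assertion.

By the Leibniz rule, it suffices to check the second assertion on the entries of the table. For the variables it is clear. The nonzero derivatives of the other nine entries are
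\[\begin{array}{ll}
D_1:&[xz]\mapsto[xy],\quad[tz]\mapsto[ty],\quad w_2\mapsto w_1;\\[2pt]
D_2:&[yz]\mapsto[xz],\quad[ty]\mapsto[tx],\quad w_1\mapsto[xy][xz]-[tx],\\
&w_2\mapsto[xz]^2,\quad w_3\mapsto x_1[xz];\\[2pt]
D_3:&[xy]\mapsto y_2,\quad[xz]\mapsto z_2,\quad[tx]\mapsto x_2[yz]-t_2,\\
&[ty]\mapsto y_2[yz],\quad[tz]\mapsto z_2[yz].
\end{array}\]
Each image is killed by the operator that produced it. Q.E.D.

\begin{thm}
Let $M=P^2(\OO)$ and let $\la=\sum\kappa_i\om_i$ be dominant.
\begin{enumerate}
\item The $P_m$, where $m$ runs over the monomials of weight $\la-\mu$ with $\ep_i(m)\leq\kappa_i$ for all $i$, form a basis of the space in Lemma 3.1. So $\mult(\la,\mu)$ is the number of these monomials.
\item The multiplicity of $V_\la$ in the space of all covariant $p$-tensor fields is $\sum_\mu n_\mu\mult(\la,\mu)$. Here $n_\mu$ is the number of sequences $0=\mu^0,\dots,\mu^p=\mu$ of $K$-dominant weights with steps $\frac12(\pm1,\pm1,\pm1,\pm1)$. The eigenvalue is $\Lambda(\la)$. The eigentensors are given by {\rm(2)}, where the components $V_\la\to W_\mu$ of $A$ are combinations of the adjoints of the embeddings defined by the $P_m$.
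\end{enumerate}
\end{thm}

{\bf Proof.} The $P_m$ have distinct leading monomials, so they form a basis of each weight space. By Lemmas 3.2 and 3.3, those with $\ep_i(m)\leq\kappa_i$ form a basis of $\ker D_i^{\kappa_i+1}$. Intersecting the four kernels gives the first assertion.

The tangent representation is the spin representation of $Spin(9)$, which is minuscule. Hence $W_\mu$ occurs $n_\mu$ times in its $p$-th tensor power, and Theorem 2.1 gives the second assertion. Q.E.D.

\begin{rem}\rm
For $\la=\om_3$ the monomials are $1,x_1,x_1y_2,t_1,t_1x_2$. They give $273=84+128+36+16+9$. Theorem 2.1 also holds on $S^n$ and $P^n(\C)$, with their Casimir eigenvalues. With the interlacing rules [8, Chapter 8] and Lepowsky's rule [17], one thus has positive formulas for the multiplicities on the tensor bundles of all four families.
\end{rem}

\section{Eigenvalues and eigentensors of $\De_M$ acting on symmetric tensor fields}

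We first define the basic tensors.\medskip

\emph{The space $P^n(\HH)$.} A tangent vector is a pair $(u,v)$ in $\HH^{n+1}$, with $|u|=1$ and $v\perp u\HH$, taken modulo $Sp(1)$. We have $h=|v|^2$. Write $\HH^{n+1}\otimes_{\mathbb R}\C=\C^{2n+2}\otimes\C^2$. Let $u_i,v_i\in\C^2$ be the components of $u,v$ given by the linear form on $\C^{2n+2}$ whose weight is the $i$-th unit vector. Put $n'=\min(4,n+1)$, and let $\mathcal R$ be the $n'\times4$ matrix with rows $(u_i,v_i)$. With $[\ ,\ ]$ the determinant on $\C^2$, define
\[a_0=[u_1,u_2],\qquad a_1=[u_1,v_2]+[v_1,u_2],\qquad a_2=[v_1,v_2].\]
Define $a'_0,a'_1,a'_2$ by the same formulas with $u_3,v_3$ in place of $u_2,v_2$. Finally, put
\[c=[u_1,v_1],\qquad d=\det\big([u_i,v_j]+[u_j,v_i]\big)_{i,j\leq3},\qquad e=\det\mathcal R\quad(n\geq3).\]

\emph{The space $P^2(\OO)$.} Let $J$ be the Jordan algebra of Hermitian $3\times3$ octonionic matrices, with $\langle A,B\rangle=\tr(A\circ B)$; see [26]. Let $J_0=V_{\om_4}$ be its complexified trace-free part. Then $M$ is the set of idempotents $X$ of trace one, and $h=\frac12\langle Y,Y\rangle$ for $Y\in T_XM$. Every unit tangent vector is $G$-conjugate to
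\begin{equation}X=E_{11},\qquad Y=E_{12}+E_{21}.\end{equation}
The geodesic through this vector is $\exp(\tau A_0)X\exp(-\tau A_0)$, where $A_0=E_{21}-E_{12}$. Writing $Z=Y\circ Y$, we get
\begin{equation}\de^*X=Y,\qquad\de^*Y=2Z-4hX,\qquad\de^*Z=0.\end{equation}
Let $\ell_1,\ell_2,\ell_3\in J_0$ be nonzero vectors of weights $\om_4$, $\om_4-\alpha_4$, $\om_4-\alpha_4-\alpha_3$. Let $\mathcal R$ be the $3\times3$ matrix with rows $(\langle\ell_i,X\rangle,\langle\ell_i,Y\rangle,\langle\ell_i,Z\rangle)$. Call its first two rows $(a_0,a_1,a_2)$ and $(a_0',a_1',a_2')$, and put $d=\det\mathcal R$. Let $c$ be the Killing $1$-form of a highest root vector. There is no tensor $e$ in this case.\medskip

In both cases put
\[b_1=a_0a_1'-a_1a_0',\qquad b_2=a_0a_2'-a_2a_0',\qquad b_3=a_1a_2'-a_2a_1',\]
so that
\begin{equation}a_0b_3-a_1b_2+a_2b_1=0.\end{equation}
The maximal unipotent subgroup adds to each row of $\mathcal R$ a combination of the earlier rows. Hence the tensors in Table II are primitive.

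\begin{center}{\bf Table II}\\[4pt]{\small
\begin{tabular}{|l|c|c|c|c|c|c|}\hline
Tensor&$h$&$a_0,a_1,a_2$&$b_1,b_2,b_3$&$c$&$d$&$e$\\\hline
Degree&$2$&$0,1,2$&$1,2,3$&$1$&$3$&$2$\\
Weight on $P^n(\HH)$&$0$&$(1,1)$&$(2,1,1)$&$(2)$&$(2,2,2)$&$(1,1,1,1)$\\
Weight on $P^2(\OO)$&$0$&$\om_4$&$\om_3$&$\om_1$&$\om_2$&\\\hline
\end{tabular}}\end{center}

On $P^n(\HH)$ we have $\de^*u=v$ and $\de^*v=-hu$. Together with (5), this gives on both spaces, modulo $h$,
\begin{equation}\de^*a_0\equiv a_1,\quad\de^*a_1\equiv2a_2,\quad\de^*a_2\equiv0,\quad\de^*c\equiv\de^*d\equiv\de^*e\equiv0.\end{equation}
The $a'_j$ satisfy the same relations as the $a_j$.

We call $\la$ \emph{admissible} if, for some integers $k,l,i,j,r\geq0$,
\[\begin{array}{ll}
\la=(k+2l+2i+2j+r,\ k+l+2j+r,\ l+2j+r,\ r),\quad ij=0,&\text{on }P^n(\HH),\\[3pt]
\la=k\om_4+l\om_3+i\om_1+j\om_2,&\text{on }P^2(\OO).
\end{array}\]
We require $r=0$ on $P^2(\HH)$ and $P^2(\OO)$. These integers are determined by $\la$. On $P^2(\OO)$ every dominant weight is admissible. On $P^n(\HH)$ the admissible weights are the partitions of even size with at most $n'$ parts.

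Put $s=l+i+3j+2r$. Let $B_\la$ be the set of products $c^id^je^rF$, where $F$ is a monomial of degree $k$ in $a_0,a_1,a_2$ and of degree $l$ in $b_1,b_2,b_3$ which is not divisible by $a_0b_3$. Let $N_\la(p)$ be the number of elements of $B_\la$ of tensor degree $p$. With $H_k=\frac{(1-q^{k+1})(1-q^{k+2})}{(1-q)(1-q^2)}$, we find
\begin{equation}\begin{split}
\sum_pN_\la(p)q^p&=q^s\,(H_kH_l-q^2H_{k-1}H_{l-1})\\
&=q^s\,\frac{(1-q^{k+1})(1-q^{l+1})(1-q^{k+l+2})}{(1-q)^2(1-q^2)}.
\end{split}\end{equation}

\begin{lem}
The span $L$ of $\ell_1,\ell_2,\ell_3$ is the only three-dimensional subspace of $J_0$ stable under the Borel subgroup. Its stabilizer in $G_\C$ acts on it as the whole group $GL(L)$.
\end{lem}

{\bf Proof.} The nonzero weights of $J_0$ are the short roots, each of multiplicity one. Define the depth of a weight as the height of its difference from $\om_4$. The spaces of depth $0,1,2$ are the lines $\C\ell_1,\C\ell_2,\C\ell_3$. A stable subspace containing a nonzero vector of some positive depth contains nonzero vectors of all smaller depths. This proves uniqueness. The roots $\pm\alpha_3,\pm\alpha_4$ generate a subgroup acting on $L$ as $SL(L)$, and the maximal torus supplies the determinant. Q.E.D.

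\begin{lem}
The set $B_\la$ is linearly independent on the unit tangent bundle of $M$.
\end{lem}

{\bf Proof.} We first show that the entries of $\mathcal R$ are algebraically independent on unit vectors. A relation that holds on a $G$-orbit also holds on the $G_\C$-orbit, so we may work with the latter.

On $P^2(\OO)$, the trace-free parts of $X,Y,Z$ in (4) span a three-dimensional subspace of $J_0$. By Borel's fixed point theorem, the closure of its orbit in the Grassmannian contains a point fixed by the opposite Borel subgroup. By Lemma 4.1, this point is the span of the three lowest weight vectors, which pairs perfectly with $L$. So $\mathcal R$ takes an invertible value. By Lemma 4.1 again, it takes all invertible values.

On $P^n(\HH)$, Witt's theorem shows that the complex orbit consists of all quadruples in $\C^{2n+2}$ with a given nondegenerate symplectic Gram matrix. So the set of values of $\mathcal R$ is stable under $GL_{n'}(\C)$ on the left and $Sp_4(\C)$ on the right. It contains a matrix of rank $n'$. Indeed, in a symplectic basis $(f_i,f_i^*)$, the span of $f_1+f_2^*$, $f_2$, $f_3$, $f_3^*+f_4$ is nondegenerate and projects onto the span of $f_1,\dots,f_{n'}$ (omit $f_4$ if $n=2$). Since $Sp_4(\C)$ is transitive on lines, all matrices of rank $n'$ occur.

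It follows that $c,d,e$ are nonzero; on $P^n(\HH)$, note that $d$ is the Gram determinant of three rows for a nondegenerate quadratic form. It also follows that the six functions $a_j,a_j'$ are algebraically independent. On $P^n(\HH)$, one sees this by fixing $u_1=(1,0)$ and $v_1=(0,1)$, after which $(a_j)$ and $(a_j')$ take arbitrary values.

Finally, take $a_0a_1'$, $a_0a_2'$, $a_1a_2'$ as the leading terms of $b_1,b_2,b_3$. The monomials $F$ not divisible by $a_0b_3$ then have distinct leading terms, so they are independent. The functions involved are analytic on a connected manifold, so multiplication by $c^id^je^r$ preserves independence. Q.E.D.

\begin{lem}
Every primitive tensor of weight $\la$ in $\s^pM$ is a linear combination of the tensors $h^\nu T$ of degree $p$ with $T\in B_\la$. It is zero if $\la$ is not admissible.
\end{lem}

{\bf Proof.} \emph{The space $P^2(\OO)$.} By Lemma 4.2, it suffices to show that $V_\la$ occurs at most $N_\la(p)$ times in $\s^p_0M$. The harmonic polynomials of degree $p$ on $\mathbb R^{16}$ are the sum of the $W_\mu$ with $\mu_1=p/2$ and $\mu_2=\mu_3=\mu_4$, each taken once [14]. Let $m$ be a monomial counted by $\mult(\la,\mu)$ for such a $\mu$. By Lemma 3.3,
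\[(\la,\mu)=\sum_f\big(\ep(f^+),\mu(f)\big)+\sum_{a=1}^4\big(\kappa_a-\ep_a(m)\big)(\om_a,\om_a),\]
where $f$ runs over the factors of $P_m$. All second components on the right are $K$-dominant. So each one that occurs must satisfy $\mu_2=\mu_3=\mu_4$. By Table I, only eight kinds of summand remain:
\[\begin{array}{l|ccc|ccc|c|c}
\text{summand}&t_2&(\om_4,\om_4)&x_2&t_1&[tx]&x_1&z_1&w_3\\\hline
\text{first component}&\om_4&\om_4&\om_4&\om_3&\om_3&\om_3&\om_1&\om_2\\
2\mu_1&0&1&2&1&2&3&1&3
\end{array}\]
These are the weights and degrees of $a_0,a_1,a_2,b_1,b_2,b_3,c,d$. The summands determine $m$. By line 6 of Table I, the variables $t_1$ and $x_2$ are never both factors of $P_m$. So the multiplicity is at most the number of monomials in eight symbols, of weight $\la$ and degree $p$, that are not divisible by $a_2b_1$. This number is $N_\la(p)$, because $a_2b_1$ and $a_0b_3$ have the same weight and degree.

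\emph{The space $P^n(\HH)$.} The $Sp(1)$-invariant polynomials in $(u,v)$ of degree $p$ in $v$ define a dense $G$-stable subspace of $\s^pM$. This subspace therefore contains every isotypic component.

We use the theory of harmonic polynomials of four vectors in $\C^{2n+2}$ [11], [24]. It states the following. Every polynomial is a sum of products of harmonic polynomials with polynomials in the six symplectic products, compatibly with the degrees. The harmonic highest weight vectors are the polynomials in $\mathcal R$ that are invariant under the unipotent row operations. Those of weight $\la$ form the irreducible $GL_4$-module $S_\la(\C^4)$ if $\la$ has at most $n'$ parts, and there are none otherwise.

On $TM$ the symplectic products are constants or multiples of $h$. So a primitive tensor of weight $\la$ is a combination of powers of $h$ times elements of $S_\la(\C^2\otimes\C^2)^{SL_2}$, with matching degrees. Here $SL_2=Sp(1)_\C$ acts on one factor. This space of invariants is zero if $\la$ has odd size. Otherwise it contains $B_\la$, and it remains to compute its dimension.

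Under $SL_4\to SO_6$, the group $SL_2$ maps onto the standard $SO_3$. The module $S_\la(\C^4)$ becomes the $SO_6$-module of highest weight $(m_1,m_2,m_3)$, with $m_1-m_2=k$ and $m_2-|m_3|=l$. By the interlacing rules for $SO_6\supset SO_5\supset SO_4\supset SO_3$, the invariants are counted by the integer triples $(p_1,p_2,p_3)$ with
\[m_1\geq p_1\geq m_2\geq p_2\geq|m_3|,\qquad p_1\geq p_3\geq p_2.\]
These are the Gelfand--Tsetlin patterns of a $GL_3$-module, as in Gelbart's theory of Stiefel harmonics. Their number is $\frac12(k+1)(l+1)(k+l+2)$, which is the value of (8) at $q=1$. By Lemma 4.2, $B_\la$ is a basis of the space of invariants. Q.E.D.\medskip

We can now state the main result.

\begin{thm}
Let $M$ be $P^n(\HH)$, $n\geq2$, or $P^2(\OO)$, and let $p\geq0$. Let $\Lambda$ be given by {\rm(1)} and $N_\la$ by {\rm(8)}.
\begin{enumerate}
\item The set of eigenvalues of $\De_M$ on $\s^pM$ is
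\[\{\Lambda(\la):\ \la\text{ admissible},\ s\leq p,\text{ and }p-s\text{ is even if }k=l=0\}.\]
\item The tensors $h^\nu T$ of degree $p$, with $T\in B_\la$, form a basis of the primitive tensors of weight $\la$ in $\s^pM$. The eigenspace of a number $x$ is spanned by the $G$-translates of these tensors, for all admissible $\la$ with $\Lambda(\la)=x$.
\item The multiplicity of $x$ is $\sum_{\Lambda(\la)=x}n_\la\dim V_\la$, summed over admissible $\la$. Here $\dim V_\la$ is given by Weyl's formula, and
\[n_\la=\begin{cases}
\sum_{\nu\geq0}N_\la(p-2\nu)&\text{on }\s^pM,\\[2pt]
N_\la(p)&\text{on }\s^p_0M,\\[2pt]
\max\big(0,N_\la(p)-N_\la(p-1)\big)&\text{on TT-tensors of degree }p.
\end{cases}\]
\end{enumerate}
\end{thm}

{\bf Proof.} Assertion 2 and the first two formulas in assertion 3 follow from Theorem 2.1 and Lemmas 4.2 and 4.3. The least degree in $B_\la$ is $s$. The degree $s+1$ also occurs unless $k=l=0$, in which case $B_\la$ has one element. This gives assertion 1.

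Identify $\s_0^pM$ with $\s^pM/h\s^{p-2}M$. By (6), the primitive tensors of weight $\la$, taken modulo $h$, form a copy of the span of all monomials of bidegree $(k,l)$ in the $a$'s and $b$'s. The Lie algebra $\mathfrak{sl}_3$ acts on this span through the columns of the matrix with rows $(a_j)$ and $(a_j')$. By (7), $\de^*$ is the raising operator of a principal $\mathfrak{sl}_2$. The part of degree $p$ is the weight space of weight $2(p-s-k-l)$. Hence $\de^*$ has maximal rank between consecutive degrees. The TT-tensors are the orthogonal complement in $\s_0^pM$ of the trace-free part of $\de^*\s_0^{p-1}M$. This gives the last formula. Q.E.D.

\begin{rem}\rm
The theorem of [3] has the same form. On $S^n$, $n\geq4$, the weights are $\la=(k+i,i)$, and (8) is replaced by $q^i(1-q^{k+1})/(1-q)$. With $a=k+2i$, the eigenvalue is $a(n+a-2i-1)+2i(i-1)$, as in [3, Theorem 4.2].
\end{rem}

\begin{rem}\rm
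On $P^2(\OO)$, the TT-tensors of degree two form five series, in which each module occurs once:
\[k\om_4\ (k\geq2),\quad\om_3+k\om_4\ (k\geq1),\quad2\om_1+k\om_4,\quad\om_1+\om_3+k\om_4,\quad2\om_3+k\om_4.\]
The least eigenvalue is $\Lambda(2\om_4)=104$. It exceeds twice the Einstein constant, which is $72$, in agreement with the stability theorem of [22].
\end{rem}

\section{Killing tensors of $P^2(\OO)$}

Let $M=P^2(\OO)$. By (5), the quadratic tensors $\langle\ell,Z\rangle$, $\ell\in J_0$, are Killing. They form the $26$-dimensional module found in [19], where it is shown that they are not polynomials in Killing $1$-forms. Let $\mathcal A$ be the algebra generated by these tensors and the Killing $1$-forms. It is stable under $G$.

Let $\xi:TM\to\mathfrak f_4$ assign to a tangent vector its infinitesimal transvection. The Killing $1$-forms are the linear functions of $\xi$, so $\mathcal A$ contains every polynomial in $\xi$. In particular $h\in\mathcal A$. At the vector (4), $\xi$ is the commutator with $A_0$.

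By (5), the following tensors are also Killing, for $\ell,\ell'\in J_0$:
\[Q(\ell,\ell')=\langle\ell,Y\rangle\langle\ell',Y\rangle+4h\langle\ell,X\rangle\langle\ell',X\rangle-2\langle\ell,X\rangle\langle\ell',Z\rangle-2\langle\ell,Z\rangle\langle\ell',X\rangle.\]
Put $Q_{ab}=Q(\ell_a,\ell_b)$.

\begin{lem}
The algebra $\mathcal A$ contains $b_3+2hb_1$, $d$, $Q_{11}$, $Q_{12}$ and $Q_{22}$.
\end{lem}

{\bf Proof.} At the vector (4), $\xi$ rotates the plane spanned by $Y$ and $Z-2X$ with speed $2$. On the orthogonal complement of this plane we have $\xi^3+\xi=0$. By equivariance and homogeneity,
\[\langle(\xi^3+h\xi)\ell_1,\ell_2\rangle=-3(b_3+2hb_1).\]
This proves the first claim.

Let $\Theta(A,B,C)=\langle A\circ B,C\rangle$, and consider the following polynomials in $\xi$:
\[\Omega_2=\langle\xi^2\ell_1,\ell_1\rangle,\qquad\Omega_3=\sum_{\pi\in\mathfrak S_3}\operatorname{sgn}(\pi)\,\Theta(\ell_{\pi(1)},\xi\ell_{\pi(2)},\xi^2\ell_{\pi(3)}).\]
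They are primitive Killing tensors of degrees $2,3$ and of weights $2\om_4,\om_2$. By Theorem 4.1, $\Omega_3$ is a multiple of $d$, and $\Omega_2$ is a combination of $a_1^2$, $a_0a_2$, $ha_0^2$. By (5), the Killing combinations of these three are the multiples of $Q_{11}$. The tensors $Q_{12}$ and $Q_{22}$ lie in the module generated by $Q_{11}$. So it suffices to show that $\Omega_2$ and $\Omega_3$ are nonzero. For this we fix $\xi$ as at (4), and we may replace $(\ell_1,\ell_2,\ell_3)$ by any $G_\C$-conjugate triple.

Under $Sp(3)\subset F_4$ we have $J_0=\Lambda^2_0\C^6\oplus\C^6\oplus\C^6$; see [26]. The first summand is the trace-free part of the quaternionic subalgebra. On it, the determinant is the Pfaffian. So $\Theta$ is a nonzero multiple of the triple wedge product there, and $\langle\ ,\ \rangle$ is a nonzero multiple of the form induced by the symplectic form $\varpi$.

Let $\mathcal L\subset\C^6$ be Lagrangian. Take the one-parameter subgroup with weight $1$ on $\mathcal L$ and weight $-1$ on a complementary Lagrangian. Its top weight space in $J_0$ is $\Lambda^2\mathcal L$, which is therefore stable under a Borel subgroup. By Lemma 4.1, every basis of $\Lambda^2\mathcal L$ is conjugate to $(\ell_1,\ell_2,\ell_3)$. For a basis $\eta_1,\eta_2,\eta_3$ of $\mathcal L$, we use the triple $(\eta_1\wedge\eta_2,\eta_2\wedge\eta_3,\eta_3\wedge\eta_1)$.

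Put $C_{ab}=\varpi(\xi\eta_a,\eta_b)$. Up to nonzero factors, $\Omega_2=\det(C_{ab})_{a,b\leq2}$. In $\Omega_3$, all terms with four factors in $\mathcal L$ vanish. Each of the six signed summands is then the same nonzero multiple of
\[\eta_1\wedge\eta_2\wedge\eta_3\wedge\xi\eta_1\wedge\xi\eta_2\wedge\xi\eta_3.\]
So $\Omega_3=\det C$, up to a nonzero factor.

Finally, write $\C^6=\C^3\oplus\C^3$, with $\xi=A_0\oplus A_0$. Let $\mathcal L$ be the graph of the symmetric matrix $S=E_{12}+E_{21}+E_{23}+E_{32}$. Then
\[C=SA_0-A_0S=2E_{11}-2E_{22}+E_{13}+E_{31}.\]
The two determinants are $-4$ and $2$. Q.E.D.

\begin{thm}
The algebra of Killing tensors of $P^2(\OO)$ is generated by the Killing $1$-forms and the quadratic tensors $\langle\ell,Y\circ Y\rangle$, $\ell\in J_0$. The multiplicity of $V_\la$ in the space of Killing tensors of degree $p$ is
\[\sum_{\nu\geq0}\max\big(0,\ N_\la(p-2\nu)-N_\la(p-2\nu+1)\big).\]
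\end{thm}

{\bf Proof.} By Theorem 4.1, the algebra spanned by the primitive symmetric tensors is, modulo $h$,
\[\C[a_0,a_1,a_2,b_1,b_2,b_3,c,d]\big/(a_0b_3-a_1b_2+a_2b_1).\]
On it, $\de^*$ is the raising operator of an $\mathfrak{sl}_2$-action. The elements $c,d$ are invariant, and the $a$'s and the $b$'s span two irreducible three-dimensional modules.

The covariants of two binary quadratic forms are generated by the two forms, their Jacobian, the two discriminants and the joint invariant [10]. The joint invariant is the relation (6). By complete reducibility, the kernel of $\de^*$ in the quotient is therefore generated by $c$, $d$ and
\[a_2,\qquad b_3,\qquad a_1b_3-2a_2b_2,\qquad a_1^2-4a_0a_2,\qquad b_1b_3-b_2^2.\]
These five elements are the classes modulo $h$ of the primitive tensors
\[a_2,\qquad b_3+2hb_1,\qquad Q_{11}a_2'-Q_{12}a_2,\qquad Q_{11},\qquad\tfrac14(Q_{11}Q_{22}-Q_{12}^2).\]
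By Lemma 5.1, these tensors lie in $\mathcal A$, as do $c$ and $d$. So every element of the kernel lifts to a primitive element of $\mathcal A$ of the same weight and degree.

Let $T$ be a primitive Killing tensor of degree $p$. Subtracting such a lift leaves $hT'$, where $T'$ is primitive of degree $p-2$. Since $\de^*h=0$, the tensor $T'$ is Killing. By induction, $T\in\mathcal A$. The Killing tensors of degree $p$ form a finite-dimensional $G$-module, so they all lie in $\mathcal A$.

The same argument identifies the primitive Killing tensors of weight $\la$ and degree $p$, modulo $h$ times those of degree $p-2$, with the kernel of the raising operator in degree $p$. That kernel has dimension $\max(0,N_\la(p)-N_\la(p+1))$, and the formula follows. Q.E.D.

\begin{rem}\rm
For $p=2$ we obtain $V_0\oplus V_{\om_4}\oplus V_{2\om_4}\oplus V_{2\om_1}$, of dimension $1404$, in agreement with [20]. Together with [5] and [23], Theorem 5.1 shows that on every simply connected compact symmetric space of rank one, the algebra of Killing tensors is generated in degrees at most two.
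\end{rem}

\bigskip{\bf References}\bigskip

\parindent=0pt\parskip=3pt

[1] {\bf P. Baki\'c, H. Y. Loke and G. Savin,} Exceptional dual pair correspondences; case of real groups of split rank one, arXiv:2508.01551.

[2] {\bf A. V. Bolsinov, A. Yu. Konyaev and V. S. Matveev,} Research problems on relations of Integrable Systems, Liouville Foliations, and Nijenhuis Geometry, arXiv:2611.39065.

[3] {\bf M. Boucetta,} Spectra and symmetric eigentensors of the Lichnerowicz Laplacian on $S^n$, arXiv:0704.1363.

[4] {\bf M. Boucetta,} Spectra and symmetric eigentensors of the Lichnerowicz Laplacian on $P^n(\C)$, arXiv:0712.2830.

[5] {\bf O. Dearricott and Y. Nikolayevsky,} Killing tensors on projective spaces, arXiv:2607.05819.

[6] {\bf M. Eastwood and T. Leistner,} Prolongation and Killing two-tensors, arXiv:2604.17855.

[7] {\bf J. Fei,} Symmetric branching via Laurent phenomenon algebras, arXiv:2609.32425.

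[8] {\bf R. Goodman and N. R. Wallach,} Symmetry, representations, and invariants, Springer (2009).

[9] {\bf A. Gornitskii,} Essential semigroups and branching rules, arXiv:2407.07756.

[10] {\bf J. H. Grace and A. Young,} The algebra of invariants, Cambridge University Press (1903).

[11] {\bf R. Howe,} Perspectives on invariant theory: Schur duality, multiplicity-free actions and beyond, Israel Math. Conf. Proc. {\bf 8} (1995), 1--182.

[12] {\bf J. E. Humphreys,} Introduction to Lie algebras and representation theory, Springer (1972).

[13] {\bf A. Ikeda and Y. Taniguchi,} Spectra and eigenforms of the Laplacian on $S^n$ and $P^n(\C)$, Osaka J. Math. {\bf 15} (1978), 515--546.

[14] {\bf K. D. Johnson,} Composition series and intertwining operators for the spherical principal series II, Trans. Amer. Math. Soc. {\bf 215} (1976), 269--283.

[15] {\bf M. Kashiwara,} On crystal bases of the $q$-analogue of universal enveloping algebras, Duke Math. J. {\bf 63} (1991), 465--516.

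[16] {\bf N. Koiso,} Rigidity and stability of Einstein metrics: the case of compact symmetric spaces, Osaka J. Math. {\bf 17} (1980), 51--73.

[17] {\bf J. Lepowsky,} Multiplicity formulas for certain semisimple Lie groups, Bull. Amer. Math. Soc. {\bf 77} (1971), 601--605.

[18] {\bf K. Mashimo,} Spectra of the Laplacian on the Cayley projective plane, Tsukuba J. Math. {\bf 21} (1997), 367--396.

[19] {\bf V. S. Matveev and Y. Nikolayevsky,} Quadratic Killing tensors on symmetric spaces which are not generated by Killing vector fields, arXiv:2312.16518.

[20] {\bf V. S. Matveev and Y. Nikolayevsky,} On Killing tensors on Riemannian symmetric spaces, arXiv:2604.27950.

[21] {\bf M. A. Rubin and C. R. Ord\'o\~nez,} Symmetric-tensor eigenspectrum of the Laplacian on $n$-spheres, J. Math. Phys. {\bf 26} (1985), 65--67.

[22] {\bf U. Semmelmann and G. Weingart,} Stability of compact symmetric spaces, arXiv:2012.07328.

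[23] {\bf T. Sumitomo and K. Tandai,} Killing tensor fields on the standard sphere and spectra of $SO(n+1)/(SO(n-1)\times SO(2))$ and $O(n+1)/(O(n-1)\times O(2))$, Osaka J. Math. {\bf 20} (1983), 51--78; On the centralizer of the Laplacian of $P_n(\C)$ and the spectrum of complex Grassmann manifold $G_{2,n-1}(\C)$, ibid. {\bf 22} (1985), 123--155.

[24] {\bf T. Ton-That,} Symplectic Stiefel harmonics and holomorphic representations of symplectic groups, Trans. Amer. Math. Soc. {\bf 232} (1977), 265--277.

[25] {\bf C. Tsukamoto,} Spectra of Laplace--Beltrami operators on $SO(n+2)/SO(2)\times SO(n)$ and $Sp(n+1)/Sp(1)\times Sp(n)$, Osaka J. Math. {\bf 18} (1981), 407--426.

[26] {\bf I. Yokota,} Exceptional Lie groups, arXiv:0902.0431.

[27] {\bf D. P. Zhelobenko,} Compact Lie groups and their representations, Amer. Math. Soc. (1973).

\end{document}
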